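\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Vect}{\mathbf{Vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A short proof of the tensor restriction theorem]{A short proof of the tensor restriction theorem over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blatter, Draisma and Rupniewski proved that $d$-way tensors over a fixed
finite field are well-quasi-ordered by restriction, and that the same
holds for the elements of any polynomial generic representation. We give
a short, self-contained proof of both statements, valid over every finite
field. It uses the pigeonhole principle, inclusion--exclusion and the
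product rule for finite differences. It needs no representation theory
and no equidistribution estimates. The same tools show that
restriction-closed properties can be tested on subtensors of bounded size.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The tensor restriction theorem}

Let $K$ be a finite field of characteristic $p$, and write $\Vect$ for
the category of finite-dimensional $K$-vector spaces.

\begin{de}
For $V,W \in \Vect$, a tensor $T \in W^{\otimes d}$ is a {\em restriction}
of $S \in V^{\otimes d}$, written $S \succeq T$, if $T=\phi^{\otimes d}S$
for some linear map $\phi:V \to W$.
\end{de}

Our aim is an elementary proof of the following theorem of Blatter,
Draisma and Rupniewski \cite{BDR}.

\begin{thm}[Tensor restriction theorem] \label{thm:Tensor}
Let $d$ be fixed. Every sequence of tensors $T_i \in V_i^{\otimes d}$,
with $i \in \NN$ and $V_i \in \Vect$, has two indices $i<j$ with
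$T_j \succeq T_i$.
\end{thm}

\subsection{The restriction theorem for polynomial representations}

\begin{de}
A functor $P:\Vect \to \Vect$ is a {\em polynomial (generic)
representation} if it is a subquotient of a finite direct sum of tensor
power functors $V \mapsto V^{\otimes e}$, $e \geq 0$. The {\em
restrictions} of $T \in P(V)$ are the elements $P(\phi)T$, where
$\phi:V \to W$ is linear.
\end{de}

This is one of the equivalent definitions used in \cite{BDR}; see
\cite[Theorem 4.14]{Kuhn} for others. We also prove the general form of
the theorem in \cite{BDR}.

\begin{thm} \label{thm:Rep}
Let $P$ be a polynomial representation over $K$. Every sequence
$T_i \in P(V_i)$, $i \in \NN$, has two indices $i<j$ such that $T_i$ is a
restriction of $T_j$.
\end{thm}

\subsection{Consequences}

A {\em restriction-closed property} $X$ consists of subsets
$X(V) \subseteq P(V)$ with $P(\phi)X(V) \subseteq X(W)$ for all linear
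$\phi:V \to W$. We write $[n]:=\{1,\ldots,n\}$. The following consequences
are again from \cite{BDR}.

\begin{cor} \label{cor:Main}
Let $X$ be a restriction-closed property in a polynomial representation $P$.
\begin{enumerate}
\item There is no infinite strictly descending chain of restriction-closed
properties in $P$.
\item There is a finite list of elements such that $X$ is the property of
having none of them as a restriction.
\item For some $U \in \Vect$, an element lies in $X$ as soon as all its
restrictions in $P(U)$ do.
\item For some $n_0$ and all $n$, an element of $P(K^n)$ lies in $X$ as
soon as its restrictions along all coordinate projections $K^n \to K^S$,
with $S \subseteq [n]$ and $|S| \leq n_0$, do.
\item If $P(V)=V^{\otimes d}$, then membership of $X(K^n)$ is decidable in
time polynomial in $n$.
\end{enumerate}
\end{cor}

The original proof of (4) uses Noetherianity of $\mathbf{FI}$-modules.
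Here it follows from (3) by inclusion--exclusion.

\subsection{Proof strategy: regularising a sequence}

Regard $T_i$ as a function of $d$ vectors in $W_i:=V_i^*$. To show that
$T_j \succeq T_i$, we take a basis $v_1,\ldots,v_n$ of $W_i$ and look for
$w_1,\ldots,w_n \in W_j$ on which $T_j$ takes the values that $T_i$ takes
on the basis. This is a system of polynomial equations in
$w_1,\ldots,w_n$.

We first pass to a subsequence. Consider the finitely many linear
combinations of functions obtained from $T_i$ by linear substitutions in
its $d$ arguments. Either such a combination has rank tending to infinity
with $i$, or, along a subsequence, it is given by one fixed formula in
functions of lower degree. We treat these new functions in the same way,
and stop after $d$ rounds. Our system now reduces to a system of high
rank, because the fixed formulas take care of the other equations. Finally,
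a system of high rank has a solution. This {\em surjectivity lemma} is
proved by applying the product rule to a single monomial.

\subsection{Further relations to the literature}

The only earlier proof of Theorems~\ref{thm:Tensor} and~\ref{thm:Rep} that
we know of is the one in \cite{BDR}, which adapts \cite{Draisma} to finite
fields. It uses Schur algebras, a filtration and a well-founded order on
polynomial representations, shift functors, a weight theory with spreading
operators, and an embedding theorem, and it ends with two nested
well-founded inductions. None of these is needed here. On the other hand,
we do not reprove the embedding theorem or the weak shift theorem of
\cite{BDR}.

The ideas that we combine have well-known sources. Replacing polynomials
of low rank by polynomials of lower degree is the regularisation procedure
of Schmidt \cite{Schmidt}, Green and Tao \cite{GT}, and Ananyan and
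Hochster \cite{AH}. Our notion of rank is that of \cite{GT}. Working with
a sequence, so that rank is either bounded or tends to infinity, is close
to the use of ultraproducts by Erman, Sam and Snowden \cite{ESS}. In
\cite{BFHHL}, regularisation is used to show that a special class of
affine-invariant properties, the degree-structural ones, are locally
characterised. Kazhdan and Ziegler \cite{KZ} prove that polynomials of
high rank, in a suitable sense, have every small polynomial as a
restriction. Like us, they find the required map by solving a system of
high rank.

Apart from its explicit bound, the statement of the surjectivity lemma is
known: it follows from the much deeper equidistribution theorems of
\cite{GT} and of Kaufman and Lovett \cite{KL}. Our direct proof begins
with the Chevalley--Warning trick and then differentiates a minimal
relation. Versions of the latter idea appear in \cite{Draisma,ESS,BDR,DK}.
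Lemma~\ref{lm:Few} is classical in the theory of polynomial maps and
functors \cite{EM}. No result from any of these papers is used in the
proofs below.

\subsection{Organisation of this paper}

Section~\ref{sec:Maps} collects basic facts on degree and rank. In
Section~\ref{sec:Main} we state a restriction theorem for polynomial maps
and deduce Theorems~\ref{thm:Tensor} and~\ref{thm:Rep} from it. We then
derive it from the surjectivity lemma, and prove that lemma.
Section~\ref{sec:Sub} contains the proof of Corollary~\ref{cor:Main}.

\section{Polynomial maps} \label{sec:Maps}

\subsection{Differences and degree}

Let $g:E \to Y$ be a map between abelian groups. For $u \in E$ put
$(\Delta_u g)(x):=g(x+u)-g(x)$. These operators commute. When
$u_1,\ldots,u_k \in E$ are given and $S \subseteq [k]$, we write
$\Delta_S:=\prod_{l \in S}\Delta_{u_l}$, so that $\Delta_\emptyset$ is the
identity.

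\begin{de}
For $k \geq 0$, the map $g$ has {\em degree $<k$}, or {\em degree
$\leq k-1$}, if $\Delta_{[k]}g=0$ for all $u_1,\ldots,u_k \in E$.
\end{de}

So degree $<0$ means zero, and degree $\leq 0$ means constant. If $g$ has
degree $\leq e$, then $\Delta_S g$ has degree $\leq e-|S|$ when
$|S| \leq e$, and is zero when $|S|>e$. An upper bound on the degree is
preserved by sums and by composition with additive maps on either side.

\begin{lm}[Product rule] \label{lm:Product}
For maps $h_1,\ldots,h_s$ from $E$ to a field and $u_1,\ldots,u_k \in E$,
\begin{equation} \label{eq:Product}
\Delta_{[k]}(h_1 \cdots h_s)=
\sum_{S_1 \cup \cdots \cup S_s=[k]} (\Delta_{S_1}h_1) \cdots (\Delta_{S_s}h_s),
\end{equation}
where the sets $S_t$ may be empty and may overlap. If each $h_t$ has
degree $\leq e_t$, where $e_t \geq 0$, then $h_1 \cdots h_s$ has degree
$\leq \sum_t e_t$.
\end{lm}

\begin{proof}
We have $\Delta_u \prod_t h_t=\prod_t (h_t+\Delta_u h_t)-\prod_t h_t$,
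which is the sum over all ways of applying $\Delta_u$ to a nonempty set of
factors. Doing this for $u_1,\ldots,u_k$ in turn gives \eqref{eq:Product}.
If $k>\sum_t e_t$, then each term has $|S_t|>e_t$ for some $t$, and so
vanishes.
\end{proof}

In particular, a map between $K$-vector spaces whose coordinates are
polynomials of total degree $\leq d$ has degree $\leq d$.

\subsection{Inclusion--exclusion}

For $S \subseteq [n]$, let $\pi_S:E^n \to E^n$ replace the components
outside $S$ by zero.

\begin{lm} \label{lm:Few}
Given $n$ and $d$, there are integers $c_S$ such that, for all $E,Y$ and
all $g:E^n \to Y$ of degree $\leq d$,
\[ g=\sum_{S \subseteq [n],\ |S| \leq d} c_S \cdot (g \circ \pi_S). \]
\end{lm}

\begin{proof}
Let $x \in E^n$ and put $u_l:=\pi_{\{l\}}x$. If $|S|>d$, then
\[ 0=(\Delta_S g)(0)=\sum_{S' \subseteq S}(-1)^{|S \setminus S'|}\,g(\pi_{S'}x). \]
This expresses $g \circ \pi_S$ in terms of the $g \circ \pi_{S'}$ with
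$S' \subsetneq S$. Apply it repeatedly, starting from
$g=g \circ \pi_{[n]}$.
\end{proof}

\subsection{Rank}

\begin{de}
Let $e \geq 1$. The {\em $e$-rank} $\rk_e(g)$ of $g:E \to \FF_p$ is the
least $r \geq 0$ such that $g=\Gamma(h_1,\ldots,h_r)$ for some
$h_1,\ldots,h_r:E \to \FF_p$ of degree $<e$ and an arbitrary function
$\Gamma:\FF_p^r \to \FF_p$. It is $\infty$ if there is no such $r$.
\end{de}

For example, $\rk_1(g)$ is $0$ if $g$ is constant and $\infty$ otherwise.
Adding a constant to $g$ does not change its $e$-rank, and
\begin{equation} \label{eq:Monotone}
\rk_e(g \circ B) \leq \rk_e(g) \quad \text{for every additive map } B:E' \to E.
\end{equation}

\section{The restriction theorem for polynomial maps} \label{sec:Main}

\subsection{The main result}

\begin{thm} \label{thm:Maps}
Fix $d \geq 1$ and a finite $\FF_p$-vector space $Y$. For $i \in \NN$ let
$W_i \in \Vect$ and let $f_i:W_i^d \to Y$ have degree $\leq d$. Then there
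are $i<j$ and a $K$-linear map $\psi:W_i \to W_j$ such that
\[ f_i(x_1,\ldots,x_d)=f_j(\psi x_1,\ldots,\psi x_d)
\quad \text{for all } x_1,\ldots,x_d \in W_i. \]
\end{thm}

For $d \geq 1$, Theorem~\ref{thm:Tensor} is the case where $W_i=V_i^*$,
$Y=K$, and $f_i$ is the multilinear form $T_i$. For $d=0$ it is the
pigeonhole principle.

\begin{proof}[Proof of Theorem~\ref{thm:Rep} from Theorem~\ref{thm:Maps}]
Choose $d \geq 1$ such that $P$ is a subquotient of a sum of tensor powers
with exponents $\leq d$. Then for all $U,V \in \Vect$ and $T \in P(V)$,
\begin{equation} \label{eq:Degree}
\Hom(V,U) \to P(U),\quad \phi \mapsto P(\phi)T \quad\text{has degree} \leq d.
\end{equation}
Indeed, for the sum of tensor powers this map is given by polynomials of
degree $\leq d$, and \eqref{eq:Degree} passes to subfunctors and quotients.

Put $W_i:=V_i^*$, so that $W_i^n=\Hom(V_i,K^n)$. Apply
Theorem~\ref{thm:Maps} with $Y:=P(K^d)$ and $f_i(\phi):=P(\phi)T_i$, and
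let $\theta:V_j \to V_i$ be the dual of the resulting map $\psi$. Then
$P(\phi)T_i=P(\phi\theta)T_j$ for all $\phi:V_i \to K^d$. In other words,
all these $P(\phi)$ kill $Z:=T_i-P(\theta)T_j$.

Let $n:=\dim V_i$ and define $g(\phi):=P(\phi)Z$ for $\phi \in W_i^n$. If
$|S| \leq d$, then $\pi_S\phi:V_i \to K^n$ factors through $K^d$, so
$g \circ \pi_S=0$. By \eqref{eq:Degree} and Lemma~\ref{lm:Few}, $g=0$.
Taking $\phi$ to be an isomorphism gives $Z=0$.
\end{proof}

\subsection{The surjectivity lemma}

We derive Theorem~\ref{thm:Maps} from the following lemma, which is proved
in \S\ref{ssec:Surj}.

\begin{lm}[Surjectivity lemma] \label{lm:Surj}
Let $e_1,\ldots,e_m$ be positive integers and put
$R:=m \cdot 2^{(p-1)(e_1+\cdots+e_m)}$. Let $E$ be an abelian group and let
$g_a:E \to \FF_p$ have degree $\leq e_a$ for $a \in [m]$. Suppose that
\[ \rk_e\Big(\sum_{a:\,e_a=e}\lambda_a g_a\Big)>R \]
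for every $e$ and all coefficients $(\lambda_a)_{a:\,e_a=e}$ in $\FF_p$
that are not all zero. Then $(g_1,\ldots,g_m):E \to \FF_p^m$ is surjective.
\end{lm}

\subsection{Proof of the main result from the surjectivity lemma}

We work with an infinite set $I$ of indices, initially $\NN$, and with the
disjoint unions
\[ \Omega_n:=\bigsqcup_{i \in I} W_i^n. \]
The $f_i$ form a single map $f:\Omega_d \to Y$. A matrix
$A \in K^{n' \times n}$ acts on columns of $n$ vectors, and so gives a map
$\Omega_n \to \Omega_{n'}$ that is additive on each $W_i^n$. We say that a
function $g:\Omega_n \to \FF_p$
\begin{itemize}
\item has {\em degree $\leq e$} if it has degree $\leq e$ on each $W_i^n$;
\item is {\em $e$-large} if, for every $r \in \NN$, its $e$-rank on $W_i^n$
exceeds $r$ for all but finitely many $i \in I$;
\item is {\em determined by} a set $L$ of functions on $\Omega_n$ if
$g(x)=g(y)$ whenever $h(x)=h(y)$ for all $h \in L$. Here $x$ and $y$ may
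lie in different components of $\Omega_n$.
\end{itemize}
To {\em shrink} $I$ is to replace it by an infinite subset and to restrict
all functions accordingly. This preserves each of the three properties.

\begin{proof}[Proof of Theorem~\ref{thm:Maps}]
{\em Step 1: regularising.} After shrinking $I$ finitely many times, we
find finite $\FF_p$-vector spaces $L_d,\ldots,L_0$ of functions
$\Omega_d \to \FF_p$ such that
\begin{enumerate}
\item[(a)] $L_d$ contains the coordinates of $f$ relative to a basis of $Y$;
\item[(b)] each $g \in L_e$ has degree $\leq e$, and $g \circ C \in L_e$
for all $C \in K^{d \times d}$;
\item[(c)] for $e \geq 1$, each $g \in L_e$ is $e$-large or determined by
$L_{e-1}$;
\item[(d)] each $g \in L_0$ is constant on $\Omega_d$.
\end{enumerate}

Let $L_d$ be the span of the coordinates of all $f \circ C$ with
$C \in K^{d \times d}$. It is finite because $K$ is. Given $L_e$ with
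$e \geq 1$, go through its elements $g$ one at a time. If $g$ is not
$e$-large, then it has the same finite $e$-rank $r$ on infinitely many
$W_i^d$. There are only finitely many functions
$\Gamma:\FF_p^r \to \FF_p$, so after shrinking $I$ the same $\Gamma$ works
for all $i \in I$. Then $g=\Gamma(h_1,\ldots,h_r)$ on all of $\Omega_d$,
for certain functions $h_l$ of degree $\leq e-1$. Let $L_{e-1}$ be the
span of all $h \circ C$, where $C \in K^{d \times d}$ and $h$ runs through
the finitely many functions that arise in this way from elements of $L_e$.
This gives (a)--(c). Finally, each of the finitely many elements of $L_0$
is constant on each $W_i^d$. Shrinking $I$ once more makes these constants
independent of $i$, which gives (d).

\smallskip
{\em Step 2: from $d$ arguments to $n$ arguments.} Now fix $I$, choose
$i \in I$, and put $n:=\dim_K W_i$. Define finite spaces of functions on
$\Omega_n$ by
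\[ M_e:=\operatorname{span}_{\FF_p}\{h \circ A \mid h \in L_e,\ A \in K^{d \times n}\}. \]
We claim that, for $e \geq 1$, each $g \in M_e$ is $e$-large or determined
by $M_{e-1}$.

By (b), $g$ has degree $\leq e \leq d$, and $g \circ B \in L_e$ for all
$B \in K^{n \times d}$. If some $g \circ B$ is $e$-large, then so is $g$,
by \eqref{eq:Monotone}. Otherwise, by (c), every $g \circ B$ is determined
by $L_{e-1}$, and hence every $g \circ B \circ A$ with
$A \in K^{d \times n}$ is determined by $M_{e-1}$. For $|S| \leq d$, the
map $\pi_S$ is given by a matrix of rank $\leq d$, so it has the form $BA$.
By Lemma~\ref{lm:Few}, $g$ is a linear combination of these
$g \circ \pi_S$, with the same coefficients on every component of
$\Omega_n$. So $g$ is determined by $M_{e-1}$, as claimed.

\smallskip
{\em Step 3: solving for $\psi$.} For each $e \in [d]$, the elements of
$M_e$ that are determined by $M_{e-1}$ form a subspace $N_e$. Choose a
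basis of a complement of $N_e$ in $M_e$. Concatenate these $d$ bases to a
list $g_1,\ldots,g_m$, and put $e_a:=e$ if $g_a$ comes from the $e$-th
basis. A nontrivial linear combination of the $g_a$ with $e_a=e$ lies
outside $N_e$, so it is $e$-large by Step~2. There are finitely many such
combinations. Hence there is a $j \in I$ with $j>i$ for which
$g_1,\ldots,g_m$ satisfy the hypothesis of Lemma~\ref{lm:Surj} on $E=W_j^n$.

Let $v=(v_1,\ldots,v_n) \in W_i^n$ be a $K$-basis of $W_i$. By
Lemma~\ref{lm:Surj} there is a $w=(w_1,\ldots,w_n) \in W_j^n$ with
$g_a(w)=g_a(v)$ for all $a$. It follows by induction on $e$ that every
element of $M_e$ takes the same value at $v$ and $w$. For $e=0$ this
follows from (d). If it holds for $M_{e-1}$, then it holds for $N_e$, and
$M_e$ is spanned by $N_e$ and some of the $g_a$.

Taking $e=d$ and using (a), we find that $f_i(Av)=f_j(Aw)$ for all
$A \in K^{d \times n}$. Let $\psi:W_i \to W_j$ be the $K$-linear map with
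$\psi v_l=w_l$ for all $l$. Every $(x_1,\ldots,x_d) \in W_i^d$ equals $Av$
for some $A$, and then $(\psi x_1,\ldots,\psi x_d)=Aw$. So $\psi$ is as
required.
\end{proof}

\subsection{Proof of the surjectivity lemma} \label{ssec:Surj}

\begin{proof}[Proof of Lemma~\ref{lm:Surj}]
Suppose that the map is not surjective; in particular $m \geq 1$. After
adding constants to the $g_a$, we may assume that it misses $0$. This
means that
\begin{equation} \label{eq:CW}
\prod_{a=1}^m \big(1-g_a^{p-1}\big)=0.
\end{equation}
For $\alpha \in \{0,\ldots,p-1\}^m$ write $g^\alpha:=\prod_a g_a^{\alpha_a}$
and $\|\alpha\|:=\sum_a \alpha_a e_a$. By Lemma~\ref{lm:Product},
$g^\alpha$ has degree $\leq \|\alpha\|$. Call $\alpha$ {\em deficient} if
$g^\alpha$ has degree $<\|\alpha\|$. Expanding \eqref{eq:CW} shows that
$(p-1,\ldots,p-1)$ is deficient, whereas $0$ is not. Choose a
componentwise minimal deficient $\alpha$, and put
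\[ e:=\max\{e_a \mid \alpha_a>0\},\qquad
J:=\{a \mid \alpha_a>0,\ e_a=e\},\qquad k:=\|\alpha\|-e. \]

Let $\varepsilon_a$ be the $a$-th unit vector, and fix $b \in J$. By
minimality, $\alpha-\varepsilon_b$ is not deficient, so we can choose
$u_1,\ldots,u_k \in E$ with $\Delta_{[k]}g^{\alpha-\varepsilon_b} \neq 0$.
For each $a \in J$ the function $g^{\alpha-\varepsilon_a}$ has degree
$\leq k$. Hence
\[ c_a:=\Delta_{[k]}g^{\alpha-\varepsilon_a} \]
is a constant, and $c_b \neq 0$.

Write $g^\alpha=h_1 \cdots h_s$, where the list of factors consists of
$\alpha_a$ copies of each $g_a$. Give each copy of $g_a$ the {\em weight}
$e_a$. The weights are at most $e$ and add up to $k+e$. Now expand
$\Delta_{[k]}g^\alpha$ by \eqref{eq:Product}. In a given term, call the
$t$-th factor {\em intact} if it has weight $e$ and $S_t=\emptyset$. We
make three observations.
\begin{itemize}
\item A term with two intact factors is zero. Indeed, the other $s-2$
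factors have total weight $k-e<k$, while their sets $S_t$ cover $[k]$. So
$|S_t|$ exceeds the weight of $h_t$ for one of them.

\item If $h_t$ is a copy of $g_a$ with $a \in J$, then by
\eqref{eq:Product} the terms in which the $t$-th factor is intact add up to
$g_a \cdot \Delta_{[k]}g^{\alpha-\varepsilon_a}=c_a g_a$.

\item A factor $\Delta_{S_t}h_t$ that is not intact has degree $<e$.
\end{itemize}
By the first two observations,
\[ \sum_{a \in J}\alpha_a c_a\, g_a=\Delta_{[k]}g^\alpha-Q, \]
where $Q$ is the sum of the terms with no intact factor. By the third, $Q$
is a polynomial in those functions $\Delta_S g_a$ that have degree $<e$,
and there are at most $m2^k$ of these. Moreover, $\Delta_{[k]}g^\alpha$ has
degree $<\|\alpha\|-k=e$, because $\alpha$ is deficient. So the left-hand
side has $e$-rank at most $m2^k+1$, which is at most $R$ since
$k<(p-1)\sum_a e_a$. But $\alpha_b c_b \neq 0$ in $\FF_p$, as
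$0<\alpha_b<p$. This contradicts the hypothesis.
\end{proof}

\begin{re}
The inequality $\alpha_b<p$ is the reason for working with $\FF_p$-valued
functions rather than $K$-valued ones. The map $\psi$ is nevertheless
$K$-linear, because it is defined by its values on a $K$-basis. No relation
between $p$ and $d$ is needed.
\end{re}

\section{Subtensors and algorithms} \label{sec:Sub}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
Items (1)--(3) and (5) are deduced as in \cite{BDR}; we include the
arguments for completeness.

(1) Given $X_1 \supsetneq X_2 \supsetneq \cdots$, choose $T_i$ in $X_i$ but
not in $X_{i+1}$. This sequence contradicts Theorem~\ref{thm:Rep}.

(2) Choose elements $T_1,T_2,\ldots$ outside $X$, none of which has an
earlier one as a restriction, for as long as possible. By
Theorem~\ref{thm:Rep} the process stops, and the resulting list is as
required.

(3) Let $T_l \in P(V_l)$ be the elements from (2), and take $U$ with
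$\dim U \geq \dim V_l$ for all $l$. Every linear map into $V_l$ factors
through $U$. So an element outside $X$ has a restriction in $P(U)$ that
restricts further to some $T_l$, and hence lies outside $X$.

(4) Take $U$ as in (3) and $d$ as in \eqref{eq:Degree}. Put
$N:=\dim_{\FF_p}P(U)$ and $n_0:=d(p-1)N$. Let $\chi:P(U) \to \FF_p$ be the
indicator function of the complement of $X(U)$. Like every function
$\FF_p^N \to \FF_p$, it is a polynomial of total degree $\leq (p-1)N$. For
$T \in P(K^n)$, the function
\[ g:U^n=\Hom(K^n,U) \to \FF_p,\qquad g(\phi):=\chi(P(\phi)T) \]
therefore has degree $\leq n_0$, by \eqref{eq:Degree} and
Lemma~\ref{lm:Product}. The linear map $\pi_S\phi$ factors through the
coordinate projection $K^n \to K^S$. So if the restrictions of $T$ along
these projections lie in $X$ for all $|S| \leq n_0$, then
$g \circ \pi_S=0$ for all such $S$. Then $g=0$ by Lemma~\ref{lm:Few}, and
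$T$ lies in $X$ by (3).

(5) By (4), it suffices to look up $O(n^{n_0})$ subtensors in a fixed
finite table.
\end{proof}

\end{document}
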